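# Exact avalanche statistics and absence of early localization in an elongated fuse model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the quasistatic fuse model on a wide cylinder at the loads where mean field theory places the onset of localization. The thresholds have cumulative distribution $t^\alpha$ with $0<\alpha<2$. For width $L$ and current density $j$, the relevant load is $\lambda=(2/\pi)\alpha j^\alpha\ln L$. We prove that, as $L\to\infty$, damage stays uniform at every finite $\lambda$. Avalanche sizes follow the Borel law with parameter $1-e^{-\lambda}$, so their mean is $e^\lambda$ and has no singularity. Two successive burns lie within a distance $L^u$, $0<u<1$, with probability $1-e^{-\lambda u}$. The proof retains all electrical interactions and the full loading history.

## I. Introduction

The random fuse network is the simplest model of brittle failure in which quenched disorder competes with long-range load transfer [1,2]. A burned fuse perturbs the other currents by a dipole field, whose magnitude has a logarithmically divergent sum in two dimensions. Interactions therefore become important when a fraction of order $1/\ln L$ of the fuses has burned.

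Toussaint and Hansen [3] studied this regime on a cylinder, keeping only the perturbation due to the last burn. They predicted that damage starts to localize at $j^\alpha\simeq4/(\alpha\ln L)$. For $\alpha<1$ it should gather in a band of width $L$ ("diffuse localization"), and for $\alpha>1$ at the lattice scale ("total localization").

Shekhawat, Zapperi and Sethna [4] later described the same regime as a branching process with ratio proportional to $\alpha j^\alpha\ln L$. This gives the integrated avalanche exponent $5/2$ of the fiber bundle [5,6]. Simulations find other exponents, and the dipolar form of the interaction has been identified as the obstacle to a theory [7].

Both theories neglect memory. A fuse that was shielded by an earlier burn cannot fail until it regains its former current. Lin and Wyart [8] showed, in a mean field model of plasticity, that kicks of both signs deplete the population of nearly unstable sites. Such a depletion makes avalanches grow with system size [9]. We establish this mechanism in the two-dimensional fuse lattice itself and compute its effect exactly.

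Section II states the results. Section III reduces the network to a hierarchical process, which is solved in Section IV. Section V compares the solution with earlier work, and Section VI summarizes. The estimates are proved in the appendices.

## II. Model under study and main results

Consider a square lattice of unit resistors, with unit lattice constant and horizontal period $L$, between two bus bars a distance $L_y$ apart. We assume $L\le L_y\le L^\nu$ for some fixed $\nu$, and write $N=LL_y$ and $\Lambda=\ln L$.

A total current $jL$ is imposed, and fuse $e$ carries $j\,i_e$. Initially $i_e=1$ on vertical fuses and $i_e=0$ on horizontal ones. Every fuse has an independent threshold $t_e$, with $U_e=t_e^\alpha$ uniform on $[0,1]$. We measure the load by $p=j^\alpha$, or by

$$\lambda=\frac2\pi\,\alpha p\ln L .\tag{1}$$

The $m$-th fuse to burn, $f_m$, minimizes $U_e/|i_e|^\alpha$ among the intact fuses. The minimum is its burning load $p_m$, and the currents are recomputed after each burn.

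An *avalanche* starts whenever $p_m$ exceeds all its earlier values, and lasts until the next one starts. A *crack* is a maximal set of burned fuses linked through common lattice faces. A *block* is any rectangle with sides between $\ell=\Lambda^{12}$ and $2\ell$.

Fix $0<\alpha<2$ and $0\le\lambda_1<\lambda_2<\infty$, and put $N_*=\pi N/(2\alpha\Lambda)$. The following results hold as $L\to\infty$.

**(1) No localization.** With probability tending to one, the network sustains the load $\lambda_2$. Up to that load, no crack contains more than $C\ln L$ fuses. In every block, the burned fraction is $p+o(1/\Lambda)$ for vertical fuses and $o(1/\Lambda)$ for horizontal ones, where $p$ is the largest load reached so far.

**(2) Avalanche sizes.** Let $\mathcal N_n$ be the mean number of avalanches of size $n$ starting between $\lambda_1$ and $\lambda_2$. Then

$$\sum_{n\ge1}n\left|\frac{\mathcal N_n}{N_*}-\int_{\lambda_1}^{\lambda_2}c_n(\lambda)\,d\lambda\right|\to0,\tag{2}$$

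where

$$c_n(\lambda)=e^{-\lambda}\,\frac{(n\mu)^{n-1}}{n!}e^{-n\mu},\qquad\mu=1-e^{-\lambda}.\tag{3}$$

**(3) Position of the next burn.** For $0<u<1$, the mean number of burns in these avalanches that lie within $L^u$ of the preceding burn is

$$N_*\int_{\lambda_1}^{\lambda_2}(1-e^{-\lambda u})\,d\lambda+o(N_*).\tag{4}$$

The first burns of avalanches, a fraction $e^{-\lambda}$ of all burns, lie at distances of order $L_y$ from the preceding burn.

Throughout, constants $C$ may depend on $\alpha$, $\nu$ and $\lambda_2$. Brackets $\langle\cdot\rangle$ denote the disorder average, and $g^\pm=\max(\pm g,0)$.

## III. Current perturbation and record times

Imagine that after each burn the load is reset to zero and raised until the next burn. This does not change the sequence of burns.

We study a short window $p=p_0e^s$, $0\le s\le T$, and let $\lambda$ correspond to $p_0$. Burns are counted from the first time that $s=0$, and the $m$-th occurs at $s_m$, which may be negative. A *time* is a pair $(m,s)$ with $s\le s_{m+1}$, and the last ramp stops at $T$. Integration over time means $\sum_m\int ds$.

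A vertical burn at offset $z=(z_1,z_2)$ changes $\alpha\ln i_e$ by approximately

$$\kappa(z)=\frac\alpha\pi\,\frac{z_1^2-z_2^2}{|z|^4}.\tag{5}$$

We call such a change a *kick*. To separate scales, fix a large integer $J$ and put

$$b=\lfloor(L/\Lambda)^{1/J}\rfloor,\qquad h_k=b^{-2k}.$$

Arrange the vertical fuses in nested squares of side $b^k$, $0\le k\le J$, called *$k$-cells*. A $0$-cell is a single fuse, and a fraction $O(1/\Lambda)$ of the sample is left uncovered.

From now on set $\kappa(z)=0$ unless $\ell\le|z|\le b/\Lambda$. Suppose that $e$ and $f$ lie in one $(k+1)$-cell, in distinct $k$-cells whose offset modulo $b$ is $z$. We then define $K(e,f)=h_k\kappa(z)$. In all other cases $K=0$. Then

$$\epsilon:=p_0\sum_z\kappa^+(z)=p_0\sum_z\kappa^-(z)\to\lambda/J .\tag{6}$$

A burn outside a cell $x$ gives the same kick $K(x,f)$ to all fuses of $x$. Put $K(x,f)=0$ for $f\in x$, and define

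$$\theta_x(0)=0,\qquad\theta_x(m)=\max\{\theta_x(m-1),s_m\}-K(x,f_m).\tag{7}$$

Let $\chi_x=1$ at times with $s\ge\theta_x(m)$, and $\chi_x=0$ otherwise. Thus $\chi_x=1$ when the load on $x$, including kicks from outside, is at a record. We call the running integral of $\chi_x$ the *clock* of $x$. For a single fuse, $D_e=(\theta_e-s)^+$ is its *gap*.

Appendices B and C prove result (1) and the following reduction. If $T\to0$ slowly enough, the window contains $Np_0T(1+o(1))$ burns, and every clock reaches $T(1+o(1))$. Moreover,

$$\Big\langle\int\sum_e\big|\mathrm{rate}_e-p_0\chi_e\big|\Big\rangle=o(Np_0T).\tag{8}$$

Here $\mathrm{rate}_e$ is the true burning rate of $e$ given the past, and $\chi_e=0$ for fuses in no cell.

Call the process with rates exactly $p_0\chi_e$ the *ideal process*. It can be realized as follows, measuring $s$ from its present value. Give each fuse independent Poisson points of density $p_0$ on $(D_e,\infty)$. The lowest point is the next burn $f$. Remove that point, lower the points of each $e$ by $K(e,f)$, and repeat.

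Couple the true and ideal rates step by step. By Eq. (8), for fixed $n$, the $n$ steps following a burn then agree in the two processes, except after a vanishing fraction of burns.

We count burns in units of $Np_0T$. For quantities attached to the $k$-cells we write

$$\mathsf M[g]=\frac1{NT}\Big\langle\sum_x|x|\int g_x\Big\rangle,\qquad\text{so that}\quad\mathsf M[\chi_x]\to1 .$$

Inequalities between averages are understood up to $o(1)$ at fixed $J$.

## IV. Avalanches and region of most probable next event

Equation (3) is Golovin's solution [10] of the coagulation equation with additive kernel,

$$\frac{dc_n}{d\lambda}=S_n-(na+1)c_n,\qquad S_n=\sum_{n'+n''=n}n'c_{n'}c_{n''},\tag{9}$$

with $c_n(0)=\delta_{n1}$, $\sum nc_n=1$ and $a=\sum c_n=e^{-\lambda}$.

The reason it appears is as follows. A compact group of $n'$ burns acts on distant fuses as $n'$ superposed dipoles. At each new scale it triggers other groups at a rate proportional to $n'$, and shields an equal amount elsewhere. The time variable of Eq. (9) is thus the logarithm of distance. Coagulation has also been related to depinning [11], with a time set by the driving.

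We now make this precise. The *$k$-burst* of burn $m$ consists of that burn and the maximal run of following burns with loads below $s_m-h_k$. It is *proper* if it stays in one $k$-cell. A burn is a *$k$-record* if $\chi_x=1$ for its $k$-cell $x$ when it occurs.

Let $P_k(f,n)$ be the ideal probability, given the present gaps, that the $k$-burst started by burning $f$ has size $n$. Define

$$r_x(n)=\frac1{|x|}\sum_{f\in x,\,D_f=0}P_k(f,n),\qquad A_x=\frac{\#\{e\in x:D_e\le h_k\}}{|x|}.$$

At level $k$ we abbreviate $c_n=c_n(k\epsilon)$ and $a=e^{-k\epsilon}$. The shortfall from Eq. (3) is measured by

$$d_x(n)=\chi_x\,(c_n-r_x(n))^+,\qquad\beta_k=\limsup_{L\to\infty}\mathsf M\Big[\sum_nn\,d_x(n)\Big].$$

At level zero every burst has size one, so $\beta_0=0$.

Let $Q$ be a $(k+1)$-cell, and let $\mathrm{Av}$ denote the average over its $k$-cells. Put

$$\sigma=\mathrm{Av}(1-\chi_x),\qquad[g]_x=\frac{p_0}\epsilon\sum_y\kappa^+(y-x)\,g_y .$$

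By periodicity, $\mathrm{Av}[g]_x=\mathrm{Av}\,g_x$. Appendix D proves three estimates. Conservation of the number of burns gives

$$\mathsf M[\chi_x(A_x-a)^+]\le2\beta_k .\tag{10}$$

Merging of bursts gives, for $n\le1/(2\epsilon)$ and all gaps,

$$r_Q(n)\ge\mathrm{Av}\Big\{r_x(n)\big(1-n\epsilon[A]_x\big)+(1-2n\epsilon)\,\epsilon\!\!\sum_{n'+n''=n}\!\!n'r_x(n')\,[r(n'')]_x\Big\}-o(1).\tag{11}$$

Shielding obeys

$$\mathsf M[\chi_Q\sigma]\le\epsilon,\qquad\mathsf M[\chi_Q(\sigma-\epsilon)^+]\le\epsilon(\epsilon+\beta_k).\tag{12}$$

In Eq. (11), replace $r_x(n)$ by the smaller, nonnegative quantity $\chi_xc_n-d_x(n)$. Compare the result with the Taylor expansion of Eq. (9),

$$c_n((k+1)\epsilon)=c_n+\epsilon\,[S_n-(na+1)c_n]+\epsilon^2g_n,\qquad\sum n|g_n|\le C .$$

Writing $\bar d_n=\mathrm{Av}\,d_x(n)$, we obtain, at times with $\chi_Q=1$,

$$\begin{aligned}d_Q(n)\le{}&(1-n\epsilon a)\bar d_n+\epsilon\sum_{n'+n''=n}n'(\bar d_{n'}c_{n''}+c_{n'}\bar d_{n''})\\&+c_n(\sigma-\epsilon)^++n\epsilon c_n\mathrm{Av}(A_x-a)^+\\&+2\epsilon(\sigma+n\epsilon)S_n+\epsilon^2|g_n|+o(1).\end{aligned}\tag{13}$$

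Multiply by $n$ and sum over $n\le1/(2\epsilon)$. In the first line the terms $\epsilon an^2\bar d_n$ cancel, leaving at most $(1+C\epsilon)\sum n\bar d_n$. Equations (10) and (12) bound the average of the other lines by $C\epsilon(\beta_k+\epsilon)$. Larger sizes contribute at most $C\epsilon^2$, because $c_n$ decays exponentially. Hence

$$\beta_{k+1}\le(1+C\epsilon)\beta_k+C\epsilon^2,\qquad\text{and so}\quad\beta_k\le C/J\ \text{ for all }k\le J.\tag{14}$$

**Avalanche sizes.** A $J$-cell receives no outside kicks, so $J$-records are first burns of avalanches. Their proper bursts are initial segments of these avalanches and contain all but a fraction $\beta_J$ of the burns. The number of avalanches of size $n$ is therefore at least $c_n(\lambda)-2\beta_J$.

The estimates are uniform on compact sets of $\lambda>0$, and $Np_0T\simeq N_*\,d\lambda$. Summing over windows and letting $J\to\infty$ gives $\liminf\mathcal N_n/N_*\ge\int c_n\,d\lambda$. Loads near zero are negligible by result (1). Since the total number of burns is asymptotic to $N_*(\lambda_2-\lambda_1)$ and $\sum nc_n=1$, these lower bounds imply Eq. (2).

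**Distances.** Noninitial burns of proper $k$-bursts started by $k$-records make up a fraction at least $1-a-\beta_k$. Each lies in the same $k$-cell as its predecessor. Taking $k=\lfloor uJ\rfloor$ gives the lower bound in Eq. (4).

For the upper bound take $k=\lfloor uJ\rfloor+1$, so that $L^{2u}=o(b^{2k})$. The $k$-records make up a fraction at least $a-\beta_k$. When fewer than $a|x|/2$ gaps of $x$ vanish, $\sum_nd_x(n)\ge a/2$, so at most $\beta_k$ records occur at such times. At all other times, the fuses within $L^u$ of the last burn carry a vanishing share of the ideal rate in $x$. Letting $J\to\infty$ proves Eq. (4).

Finally, avalanches start on ramps of total length $T$, at ideal rate at most $p_0$ per fuse. At most $C\eta$ of them therefore start within $\eta L_y$ of the preceding burn, for any $\eta>0$. This completes result (3).

## V. Comparison to earlier theories and simulations

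Reference [3] classifies the process by the most probable of three regions for the next burn. Result (3) gives their exact limiting probabilities.

| Distance to the preceding burn | Regime in Ref. [3] | Probability |
|---|---|---|
| below $\sqrt L$ | total localization | $1-e^{-\lambda/2}$ |
| from $\sqrt L$ up to order $L$, within an avalanche | diffuse localization | $e^{-\lambda/2}(1-e^{-\lambda/2})$ |
| of order $L_y$ | percolation | $e^{-\lambda}$ |

The middle region never dominates, and nothing changes at $\alpha=1$. The predicted onset of localization corresponds to $\lambda=8/\pi$. By result (1), no band forms there or at any other finite $\lambda$. Successive burns become correlated while the accumulated damage remains uniform.

A branching process without memory has ratio $\lambda$ and mean size $1/(1-\lambda)$. The true Borel parameter is $1-e^{-\lambda}$, which agrees with $\lambda$ only to first order and never reaches one.

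The mean size is $e^\lambda=L^{2\alpha p/\pi}$. This matches the law $L^{2\theta/(1+\theta)}$ of Ref. [9] at small depletion exponent $\theta=\alpha p/\pi$. That is also the leading-order value given by the mean field formula of Ref. [8] for the kicks (5).

The distribution integrated over the load is

$$\int_0^\lambda c_n\,d\lambda'=\frac1{n\,n!}\int_0^{n(1-e^{-\lambda})}v^{n-1}e^{-v}\,dv\simeq\frac1{2n^2}\qquad(1\ll n\ll e^{2\lambda}).\tag{15}$$

Its exponent is $2$, rather than $5/2$.

The simulations of Ref. [7] give $2.75$ and $3.05$. They concern other lattices and the entire history up to failure, at sizes for which $\lambda$ stays of order one. They do not probe the range of Eq. (15). Our limit is approached only logarithmically in $L$, and we report no simulations.

## VI. Conclusion

For every $0<\alpha<2$, the fuse model has an exactly solvable regime at the loads where localization had been predicted. Shielding turns the mean field transition into a smooth crossover, described by Eqs. (2)–(4).

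The restriction on $\alpha$ is natural. Crack nucleation is expected at $j\sim(\ln L)^{-1/2}$ [12], which precedes our loads when $\alpha>2$. The value $2$ also appears in the phase diagram of Ref. [13].

We have not proved that nucleation estimate. Nor have we treated the final crack, the limit $\alpha\to0$, or the lattice tilted by $45^\circ$.

## Appendix A: Statistical lemmas

### 1. Thresholds

Put $\gamma=(2-\alpha)/4$, $q=\Lambda^{-\gamma}$, $\ell_0=q^{-1/4}$ and $k_0=\lceil100/\gamma\rceil$. We use the following terms.

- A fuse is *weak* if $U_e\le q$, and *strong* otherwise.
- Linking weak fuses at distances up to $\ell_0$ produces *clumps*. A clump is *large* if it has more than $k_0$ fuses, and *small* otherwise.
- Linking the fuses of large clumps at distances up to $\ell$ produces *groups*.
- The *zone* of a group consists of all fuses within $\Lambda^5$ of it.
- A fuse is *good* if it lies in no zone and is farther than $\ell_0$ from the bars and from all other weak fuses.

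The following properties hold outside an event of probability smaller than every power of $1/L$.

**(A1)** Every group has at most $\Lambda$ fuses.

**(A2)** In every block, for each orientation and uniformly in $u\le C/\Lambda$, the good fuses with $U_e\le u$ have density $u+o(1/\Lambda)$. The other fuses with $U_e\le u$ have density $o(1/\Lambda)$. Fuses that are not good have density $o(1)$.

**(A3)** For all $e$, $-\ln(1-U_e)\le\Lambda^2$.

A group of $n$ fuses has a spanning tree with at most $n/k_0$ links longer than $\ell_0$. The mean number of such groups is thus at most $2N(Cq\ell_0^2\ell^{2/k_0})^n\le2Nq^{n/4}$. This proves (A1).

It follows that zones have density at most $C\Lambda^{-13}$ in each block. Also, for any $e$,

$$\sum_{f\text{ in zones},\ |f-e|>\ell/4}|f-e|^{-2}\le C\Lambda^{-12}.\tag{A4}$$

Having another weak fuse within $\ell_0$ is an event of probability $O(\sqrt q)$. It is independent of $U_e$, and its range of dependence is $2\ell_0$. Apply Hoeffding's inequality on independent sublattices, with accuracy $\Lambda^{-2}$ and a grid of values of $u$. This gives (A2). Property (A3) is a union bound.

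All counts and integrated rates in this paper have moments polynomial in $L$. The exceptional event therefore contributes nothing to the averages, and we work outside it.

### 2. Stability of records

Run Eq. (7) with two sequences of kicks. In step $m$, the two indicators differ on a length

$$|\theta-\theta'|-|\max(\theta,s_{m+1})-\max(\theta',s_{m+1})| .$$

Summing over steps gives

$$\int|\chi-\chi'|\le|\theta(0)-\theta'(0)|+\sum_m|K_m-K'_m| .\tag{A5}$$

## Appendix B: Currents in the damaged lattice

### 1. Response functions

Let $\Gamma_{ef}$ be the voltage across $e$ when a unit current is passed between the ends of $f$ in the intact network. Write $r=|e-f|$ and $w=(1+r)^{-2}$, so that $\sum_fw\le C\Lambda$. For parallel $e,e'$ with $|e-e'|\le r/2$, and for any radius $R_0$,

$$|\Gamma_{ef}|\le Cw,\qquad|\Gamma_{ef}-\Gamma_{e'f}|\le C|e-e'|r^{-3},\qquad\Big|\sum_{f\text{ vertical},\,r\le R_0}\Gamma_{ef}\Big|\le C.\tag{B1}$$

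Let $d$ be the smaller of $L$ and the distance from $f$ to the bars. Then $\Gamma_{ff}=\frac12+O(d^{-2})$. For distinct vertical fuses at offset $z$,

$$\Gamma_{ef}=\frac{z_1^2-z_2^2}{2\pi r^4}+O\big(r^{-3}+(r+d)^{-2}\big).\tag{B2}$$

In the plane, these estimates follow by differencing the lattice Green function. That function is $-(2\pi)^{-1}\ln r$ plus a constant and an asymptotic series in inverse powers of $r$ beginning at $r^{-2}$ [14].

Periodic images add $O(L^{-2})$. For $|z_2|\ge L$, a Fourier expansion around the cylinder gives $O(L^{-2}e^{-c|z_2|/L})$. In both cases each difference gains a factor $1/L$. The bars add mirror images.

For vertical $e$, the last bound in (B1) holds because $z_1^2-z_2^2$ averages to zero on circles and half circles. For horizontal $e$ the sum vanishes by reflection.

Let $B$ be a burned set that leaves the network connected. Denote by $\Gamma^B$ the response with $B$ removed, and by $E$ the voltage drops at $j=1$. Then $i=E$ off $B$. In the intact network $E=\mathbf 1$, the indicator of the vertical fuses.

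If $B$ is the disjoint union of $S$ and $F$, Kirchhoff's laws give

$$E=E^S+\Gamma^S1_FE,\qquad\Gamma^B=\Gamma^S+\Gamma^S1_F\Gamma^B .\tag{B3}$$

In particular, the inverse of $1-\Gamma^S$ restricted to $F$ is $1+\Gamma^B$.

If $f$ belongs to a crack of $n$ fuses, the boundary of that crack joins the ends of $f$. The maximum principle and Rayleigh monotonicity then give

$$|\Gamma^B_{ef}|\le\Gamma^B_{ff}\le4(n+1).\tag{B4}$$

The network stays connected as long as all cracks have fewer than $L$ fuses. Indeed, a bridge that does not separate the bars carries no current and never burns.

### 2. Induction hypothesis

Let $p_*$ be the load corresponding to $\lambda_2$. In this appendix burns are counted from the start of the experiment.

Let $S$ be the set of burned fuses in small clumps, and $F$ the set of all other burned fuses. Split $\Gamma=\Gamma^<+\Gamma^>$ according to whether $r\le\ell_0$, and put $\Phi=\Gamma^>1_BE$.

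Fix a small $\eta>0$ and a large $C_0$. Suppose that $p_1,\dots,p_m\le p_*$, and that at every stage before $m$:

- **(a)** $|\Phi_e|\le\eta$ for good $e$.
- **(b)** $|E_e|\le C_0$ at distances greater than $\Lambda^2$ from $F$.
- **(c)** Each zone contains fewer than $\Lambda/2$ strong burned fuses.

We prove these three statements at stage $m$. The constants $C$ below do not depend on $\eta$ or $C_0$ once $L$ is large.

A strong fuse burns only if $|i_e|\ge I=(q/p_*)^{1/\alpha}$. Our choice of $\gamma$ ensures that $I^2/\Lambda\to\infty$. By (b) and (c), $F$ lies within $\Lambda^3$ of the groups and has at most $2\Lambda$ fuses per zone. Every crack therefore has at most $C\Lambda$ fuses.

Burned fuses outside zones have $U_e\le C_0^\alpha p_*$. By (A2), burned fuses that are not good have density $o(1/\Lambda)$.

For a good fuse, $E_e=\mathbf 1_e+\Phi_e$ while it is intact, and $E_e=(2+o(1))(\mathbf 1_e+\Phi_e)$ afterwards. A good vertical fuse is therefore burned exactly when

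$$U_e\le\max_{m'<m}p_{m'+1}\,(1+\Phi_e(m'))^\alpha .\tag{B5}$$

Put $\bar p=\max_{m'\le m}p_{m'}$. In every block the burned density is $\bar p+O(\eta/\Lambda)$ for vertical fuses and $O(\eta^\alpha/\Lambda)$ for horizontal ones.

### 3. Small clumps

Put $\tilde w=(\ell_0+r)^{-2}$. A disk of diameter $\ell_0$ contains at most $k_0$ fuses of $S$. Together with the block densities, this gives

$$\sum_{g\in S,\,|g-e|\le\Lambda\ell}\tilde w(e-g)=o(1),\qquad\sum_{g\in S}\tilde w(e-g)\le C .\tag{B6}$$

We also use

$$\tilde w(e-g)\,\tilde w(g-f)\le4\tilde w(e-f)\,[\tilde w(e-g)+\tilde w(g-f)].\tag{B7}$$

Let $\Theta=(1-\Gamma^<)^{-1}$ on $S$, extended by zero. This matrix does not couple different clumps. On one clump, $\Gamma^<$ differs from $\Gamma$ by $o(1)$, so (B4) shows that $\Theta$ is bounded. It equals $2+o(1)$ on good fuses of $S$.

We claim that, with $\eta'=\eta+\eta^\alpha$,

$$|(\Gamma^>\Theta\Gamma^>)_{ef}|\le C\eta'\,\tilde w(e-f).\tag{B8}$$

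By (B6), (B7) and the block densities, we may discard intermediate fuses that are horizontal, not good, or within $\Lambda\ell$ of $e$ or $f$. By (B1), we may replace the remaining ones by a uniform density $\bar p$. The total error is within the right side of (B8).

What remains is $2\bar p\sum_{g\text{ vertical}}\Gamma^>_{eg}\Gamma^>_{gf}$. For $g$ within $r/2$ of $e$, freeze the second factor and use the last two bounds in (B1). Treat $g$ near $f$ in the same way, and bound the rest absolutely. The sum is $O(\tilde w)$, and $\bar p\to0$, which proves (B8).

Grouping factors in pairs now shows that, for small $\eta$,

$$R=\sum_{n\ge1}\Gamma^>(\Theta\Gamma^>)^n\qquad\text{converges, with}\quad|R|\le C\eta'\tilde w .$$

The response is $\Gamma^S=\Gamma+\Gamma\,[\Theta+\Theta(\Gamma^>+R)\Theta]\,\Gamma$. Let $\hat w=1$ for $r\le(k_0+2)\ell_0$, and $\hat w=w$ beyond. Then

$$|\Gamma^S|\le C\hat w,\qquad\sum_e\hat w\le C\Lambda,\qquad\sum_{e\in S}\hat w\le C,\qquad|E^S|\le C.\tag{B9}$$

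The last bound follows from $E^S=\mathbf 1+\Gamma^S1_S\mathbf 1$. Between intact good fuses, $\Gamma^S=\Gamma+R$.

### 4. Large clumps

Invert $1-\Gamma^S$ on $F$ one zone at a time. By (B3) and (B4), each such inverse has entries at most $C\Lambda$. Its row and column sums are thus at most $C\Lambda^2$.

By (A4), the coupling between zones has norm at most $C\Lambda^{-12}$. The Neumann series converges and gives $|E|\le C\Lambda^2$ on $F$.

Equation (B3) then yields $|E|\le C\Lambda^3$ everywhere, and $|E|\le C$ farther than $\Lambda^2$ from $F$. Choosing $C_0$ larger than this last constant proves (b). The same series gives

$$\sum_e\max|\Gamma^B_{eg}-\Gamma^S_{eg}|\le C\Lambda^3\sum_{h\in F}\hat w(h-g).\tag{B10}$$

The maximum is over all stages up to $m$. It may be placed inside the sum because the termwise bounds use only $\hat w$ and the final set $F$.

### 5. Energy balance

We prove (c) by a version of Griffith's argument [15]. Let $F_1$ be the part of $F$ in one zone, and let tildes refer to the network with $F_1$ restored. The preceding bounds apply to that network too, so $|\tilde E|\le C$ outside the other zones.

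Divergence-free currents are orthogonal to voltage drops. Therefore

$$\mathcal E:=\|i\|^2-\|\tilde i\|^2=\|i-\tilde i\|^2=\sum_{g\in F_1}E_g\tilde i_g\le C\Lambda W,$$

where $W=\max_{F_1}|E_g|$.

To bound $W$, take $g\in F_1$. The cracks meeting $F_1$ contain at most $C\Lambda$ fuses in total. There are thus at least $\Lambda$ disjoint lattice squares around $g$, of side $O(\Lambda)$, whose perimeters avoid these cracks.

Other burned fuses on the perimeters can be bypassed by intact paths of bounded length. One perimeter consequently satisfies $\sum|E-\tilde E|^2\le C\mathcal E/\Lambda$. By the Cauchy–Schwarz inequality, the potential oscillates along it by at most $C\Lambda+C\sqrt{\mathcal E}$. If a square meets a bar, the bar serves as part of its perimeter.

The maximum principle gives $W\le C\Lambda+C\sqrt{\Lambda W}$. Hence $W\le C\Lambda$ and $\mathcal E\le C\Lambda^2$ at every stage.

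Burning $f$ raises $\|i\|^2$ by $i_f^2/(1-\Gamma^B_{ff})$. A burn in $F_1$ therefore raises $\mathcal E$, by at least $I^2$ if the fuse is strong.

For any other burn, Rayleigh monotonicity gives $\Gamma^B_{ff}\ge\tilde\Gamma_{ff}$. Let $\tilde E'_f=\tilde i_f/(1-\tilde\Gamma_{ff})$ be the drop across $f$ after it burns. Then

$$\Delta\mathcal E\ge\frac{i_f^2-\tilde i_f^2}{1-\tilde\Gamma_{ff}}\ge-2|\tilde E'_f|\,|i_f-\tilde i_f|\ge-C\Lambda\,|\tilde E'_f|\sum_{g\in F_1}|\tilde\Gamma_{fg}| .$$

For fixed $g$, sum $|\tilde E'_f||\tilde\Gamma_{fg}|$ over these burns. The part $\Gamma^S$ contributes $O(1)$ outside the other zones by (B9), and $O(\Lambda^{-9})$ inside them by (A4). The correction contributes $O(\Lambda^{-6})$ by (B10).

The total decrease of $\mathcal E$ is thus at most $C\Lambda^2$. The zone contains at most $C\Lambda^2/I^2=o(\Lambda)$ strong burned fuses, which proves (c).

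### 6. Uniformity

Let $\phi$ be the largest $|\Phi_e|$ over good fuses and stages up to $m$. It is bounded by (b). Tile the sample by blocks, and let $\bar\rho$ be the block average of $1_BE$ restricted to good vertical fuses. Then $|\bar\rho|\le C/\Lambda$.

For good $e$, the contributions to $\Phi_e$ are as follows.

- Burned fuses within $\Lambda^2$ of $F$ number at most $C\Lambda^5$ per zone and lie at distance at least $\Lambda^5/2$. With (A4), they contribute $o(1)$.
- The remaining burned fuses within $\Lambda\ell$ of $e$ contribute $o(1)$ by (B6). So do the distant ones that are not good, by their density.
- Good horizontal burned fuses contribute at most $C\eta^\alpha\phi$.

Using (B1) for the rest, we find

$$\Phi_e=\sum_{f\text{ vertical}}\Gamma_{ef}\bar\rho_f+O(\zeta),\qquad\zeta=\eta^\alpha\phi+o(1).$$

Let $\omega_k$ be the largest modulus of this sum restricted to $r\le2^k$, over all $e$ and all stages up to $m$.

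By (B1), the sources beyond $2^k$ produce a field that varies by $O(1/\Lambda)$ over distances of order $2^k$. Over such distances, $\Phi$ on good vertical fuses varies by at most $C(\omega_k+\zeta)$. Equations (B5) and (A2) show that $\bar\rho$ then varies by at most $C(\omega_k+\zeta)/\Lambda$, provided $2^k\ge\ell$.

Subtract from $\bar\rho$ its value at $e$, use the last bound in (B1), and sum over dyadic shells. Shells below $\ell$ contribute $O(\ln\ell/\Lambda)$. We obtain

$$\omega_k\le o(1)+\frac C\Lambda\sum_{i<k}(\omega_i+\zeta).$$

There are $O(\Lambda)$ shells up to radius $L$, so Gronwall's inequality gives $\omega_k\le C\zeta$. More distant sources contribute $O(1/\Lambda)$.

Thus $\phi\le C\eta^\alpha\phi+o(1)$, and $\phi=o(1)$ for small $\eta$. This proves (a) and closes the induction. Result (1) follows from (B5) and (A2). We also obtain $R=o(\tilde w)$.

## Appendix C: Reduction to the ideal process

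Burning $f$ changes the drops by $\Gamma^B_{ef}E'_f$, where $E'_f$ is the drop across $f$ after the burn. For an intact good vertical fuse $e$, put $Y_e=\alpha\ln i_e=o(1)$. Its increment is $\alpha(1+o(1))\Gamma^B_{ef}E'_f$.

We compare this increment with $2\alpha\Gamma_{ef}\mathbf 1_f$, summing the absolute error over such $e$. By (B9) and (B10), there are three cases.

- A good $f$ gives an error $o(\Lambda)$. There are $O(N/\Lambda)$ such burns.
- Any other $f$ outside the zones gives $O(\Lambda)$. There are $o(N/\Lambda)$ of these.
- A fuse in a zone gives $O(\Lambda^7)$. There are $O(N\Lambda^{-13})$ of these.

Next compare $2\alpha\Gamma_{ef}$ with $K(e,f)$ for vertical $f$. Exclude those $f$ that are uncovered, or that lie within $2b^{k+1}/\Lambda$ of the edge of their $(k+1)$-cell for some $k<J$. By result (1), they form a vanishing fraction of the burns, and each costs $O(\Lambda)$.

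For the remaining $f$, Eq. (B2) gives a summed error $O(J\ln\Lambda)$, arising from the ranges of distance omitted in $K$. Altogether,

$$\sum_m\sum_{e\text{ good, vertical, intact}}|\Delta Y_e-K(e,f_m)|=o(N).\tag{C1}$$

Since $\sum_z\kappa(z)=0$, the block densities also give $\sum_{m'\le m}K(x,f_{m'})=o(1)$, uniformly in $x$ and $m$. By Eq. (7), the final clock of $x$ equals

$$\max_m\Big[s_{m+1}+\sum_{m'\le m}K(x,f_{m'})\Big]=T+o(1).$$

Now consider the true rates. Put $v=p|i_e|^\alpha$. Given the past, $U_e$ for an intact fuse is uniform above the largest earlier value of $v$. The fuse burns at rate $v/(1-v)$ when $v$ is at a record, and at rate zero otherwise.

For good vertical fuses, this rate is $p_0(1+O(T)+o(1))$. Their record times obey Eq. (7) with kicks $\Delta Y_e$ and initial value $o(1)$. Equations (A5) and (C1) bound their contribution to Eq. (8) by $Np_0\,[O(T^2)+o(1)]$.

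The other contributions are all $o(Np_0)$:

- A good horizontal fuse has integrated rate $o(p_0)$.
- The fuses outside zones that are not good number $o(N)$, and each has integrated rate $O(p_0)$.
- The zones contribute $O(N\Lambda^{-11})$, by (A3).
- The $o(N)$ fuses that are burned or not good have integrated ideal rate $O(p_0)$ each.

Choose $T\to0$ so slowly that all these $o(1)$ terms are $o(T)$. This proves Eq. (8) and the statements on clocks and on the number of burns.

## Appendix D: Estimates at one scale

A burn in a $k$-cell $x$ kicks each fuse outside $x$ by at most $h_k/\ell^2$. In the ideal process, a $k$-burst of fixed size is therefore proper, and it depends only on the Poisson points of $x$.

Changing every gap in $x$ by at most $h_k$ changes $P_k$ by at most $p_0|x|h_k=p_0$. This bounds the probability that a point is added or removed.

By Eq. (8), the true rate of proper bursts of size $n$ can be written $p_0|x|\tilde r_x(n)$, with $\mathsf M[\chi_x|\tilde r_x(n)-r_x(n)|]\to0$.

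### 1. Conservation

Consider a proper burst started by a $k$-record. Its later burns have lower loads, and no outside kick intervenes, so they are not $k$-records. Such bursts are consequently disjoint.

Their noninitial burns make up a fraction at least $\sum(n-1)c_n-\beta_k=1-a-\beta_k$. If $A^0_x$ is the fraction of vanishing gaps in $x$, it follows that

$$\mathsf M[\chi_xA_x^0]\le a+\beta_k .$$

Between two burns in $x$, a positive gap in $x$ decreases at unit speed on the clock of $x$. It spends a clock time at most $h_k$ in $(0,h_k]$. For $k\ge1$ this gives

$$\mathsf M[\chi_x(A_x-A_x^0)]\le C(p_0+h_k/T)\to0 .$$

Finally, $\chi_x(a-A_x)^+\le\sum_nd_x(n)$. Combining these three bounds proves Eq. (10). For $k=0$ it is immediate, since $a=1$.

### 2. Merging

Burn $f\in x\subset Q$ at load $0$ in the ideal process, and suppose that its $k$-burst has size $n'$. Conditionally on this history, the remaining points are Poisson with density at most $p_0$.

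The points of $x$ lie above $-h_k$, and one of them is negative with probability at most $p_0$. Points outside $Q$ stay above $-h_{k+1}$. Points of another cell $y\subset Q$ have been lowered by $n'K(y,x)\le h_k$, so only fuses counted in $A_y$ can have a negative point.

The $(k+1)$-burst therefore stops at size $n'$ with probability at least $1-n'\epsilon[A]_x-o(1)$. This gives the first term of Eq. (11).

Alternatively, the next burn is a fuse $g\in y$ that had $D_g=0$, at a load $s'\in(-n'K(y,x),-h_{k+1})$. The probability density for this is at least $p_0(1-n'\epsilon-o(1))$.

The gaps in $y$ have changed by at most $h_k$. The $k$-burst of $g$ thus has size $n''$ with probability $P_k(g,n'')+o(1)$, evaluated at the original gaps.

Afterwards, $x$ or $y$ contains a negative point with probability at most $4p_0$. The other cells of $Q$ contain one with probability at most $(n'+n'')\epsilon$.

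Integrate over $s'$, sum over $g$ and $n'$, and average over $f$. Omitting the interval $(-h_{k+1},0)$ costs at most $p_0|Q|h_{k+1}=p_0$. This gives the second term of Eq. (11).

### 3. Shielding

Let $G_x=\theta_x-\theta_Q$, and let $\Delta H$ be the advance of the clock of $Q$ in one step. Equation (7) gives

$$G_x'\le(G_x-\Delta H)^++K^-(x,f)\,1_{f\in Q}.$$

So $G_x$ is bounded by the workload of a unit-speed queue running on the clock of $Q$. Each burn $f\in Q$ brings it work $K^-(x,f)$. Whenever $\chi_Q=1$ and $\chi_x=0$, this queue is busy.

Busy time is at most the total work. By Eq. (6), a set of burns of normalized size $\delta$ therefore contributes at most $\epsilon\delta$ to $\mathsf M[\chi_Q\sigma]$. Taking all burns proves the first part of Eq. (12).

For the second part, consider proper $k$-bursts started in a cell $y\subset Q$ while $\chi_y=\chi_Q=1$. Accept a burst of size $n$ with probability $\min\{1,c_n/\tilde r_y(n)\}$.

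The accepted bursts contain a fraction at least $1-\epsilon-\beta_k$ of all burns. Removing all other burns from the queues only shrinks the busy sets, and by at most $\epsilon(\epsilon+\beta_k)$ in total.

The clock of $Q$ stands still until a burst is known to be proper and its size is determined. On this clock, the accepted bursts thus form a marked point process with conditional intensities at most $p_0|y|c_n$. Add independent points to bring the intensities up to these constants.

By Watanabe's theorem [16], counting processes with constant intensities and no common jumps are independent Poisson processes. Fed by the completed processes, each queue has Poisson input and load $\epsilon\sum nc_n=\epsilon<1$. Since it starts empty, it is busy at any given clock time with probability at most its stationary value $\epsilon$.

Queues at periodic distance greater than $2b/\Lambda$ are independent. The fraction of busy queues therefore has variance $O(\Lambda^{-2})$, and its mean excess over $\epsilon$ is $o(1)$. Restoring the removed work proves the second part of Eq. (12).

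## References

1. L. de Arcangelis, S. Redner and H. J. Herrmann, J. Phys. (Paris) Lett. **46**, L585 (1985).
2. M. J. Alava, P. K. V. V. Nukala and S. Zapperi, Adv. Phys. **55**, 349 (2006).
3. R. Toussaint and A. Hansen, arXiv:cond-mat/0403217; Phys. Rev. E **73**, 046103 (2006).
4. A. Shekhawat, S. Zapperi and J. P. Sethna, Phys. Rev. Lett. **110**, 185505 (2013).
5. P. C. Hemmer and A. Hansen, J. Appl. Mech. **59**, 909 (1992).
6. S. Zapperi, P. Ray, H. E. Stanley and A. Vespignani, Phys. Rev. Lett. **78**, 1408 (1997).
7. S. Zapperi, P. K. V. V. Nukala and S. Šimunović, Phys. Rev. E **71**, 026106 (2005).
8. J. Lin and M. Wyart, Phys. Rev. X **6**, 011005 (2016).
9. J. Lin, T. Gueudré, A. Rosso and M. Wyart, Phys. Rev. Lett. **115**, 168001 (2015).
10. A. M. Golovin, Izv. Akad. Nauk SSSR, Ser. Geofiz. **5**, 783 (1963); reviewed in D. J. Aldous, Bernoulli **5**, 3 (1999).
11. M. İşeri, D. C. Kaspar and M. Mungan, arXiv:1601.05502.
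12. P. M. Duxbury, P. D. Beale and P. L. Leath, Phys. Rev. Lett. **57**, 1052 (1986).
13. A. Hansen, E. L. Hinrichsen and S. Roux, Phys. Rev. B **43**, 665 (1991).
14. Y. Fukai and K. Uchiyama, Ann. Probab. **24**, 1979 (1996).
15. A. A. Griffith, Philos. Trans. R. Soc. A **221**, 163 (1921).
16. P. Brémaud, *Point Processes and Queues* (Springer, New York, 1981).
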